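\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
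\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The Zig-Zag sampler without refreshment]{Geometric ergodicity of the Zig-Zag sampler without refreshment in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zig-Zag sampler is the coordinatewise version of the Bouncy Particle Sampler. It is designed to run without velocity refreshment, but the explicit convergence rates known for correlated targets vanish with the refreshment rate. We prove that fast convergence does not require refreshment. For every potential on $\R^d$ with $m\Id\preceq\nabla^2U\preceq M\Id$, the $L^2$ relaxation time is at most $Cm^{-1/2}(M/m)^2\log^3(2d)$, with $C$ universal. We deduce an explicit geometric bound in total variation from every starting point. The results also cover subsampling with control variates, for which they give a cost per effective sample that is polynomial in the dimension and independent of the number of observations.
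\end{abstract}

\maketitle

\section{Introduction}

Velocity jump processes sample from a density $\pi=\e^{-U}$ on $\R^d$ by moving along straight lines and changing direction at random times. The two main examples are the Bouncy Particle Sampler (BPS) \cite{PW,BVD} and the Zig-Zag sampler \cite{BFR}, in which each coordinate bounces separately. Bounces are what makes $\pi$ invariant. One may add \emph{refreshments}, which randomize the velocity at a rate unrelated to $U$.

Refreshment is the basis of the convergence theory. Durmus, Guillin and Monmarch\'e \cite{DGM}, extending \cite{DBD}, prove geometric ergodicity of the BPS with a drift condition and a coupling that both rely on it. They raise two issues. The first is how much refreshment is really necessary, since it brings back the diffusive behaviour that these samplers are meant to avoid, and in dimension one increases the asymptotic variance \cite{BD}. The second is how the rate depends on $d$, which they determine for a toy model.

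The second issue is now well understood when refreshment is present. Hypocoercivity gives explicit $L^2$ rates \cite{ADNR,LW,EGHLM}, which for the Zig-Zag sampler and well-conditioned log-concave targets do not depend on $d$. Entropy and complexity bounds have followed \cite{LL1,LL2}. All these rates tend to zero with the refreshment rate. For the BPS this is unavoidable, because bounces preserve the angular momentum when $U$ is radial.

For the Zig-Zag sampler, Bierkens, Roberts and Zitt \cite{BRZ} proved geometric ergodicity without refreshment under growth conditions on $U$. Their controllability argument gives no explicit rate. To our knowledge, rates without refreshment are known only in dimension one \cite{FGM,BV}, hence for product targets, and through scaling limits for Gaussian targets \cite{BKR1,BKR2}. For general smooth strongly log-concave targets, even a bound polynomial in $d$ seems to be missing.

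The obstacle is that the $i$-th velocity receives no noise where $\partial_iU$ vanishes, and a trajectory may stay in this set. For example, if $U(x)=\frac12(x_1+x_2)^2+\frac12x_2^2$, then $\partial_1U$ is constant in the direction $(1,-1)$. Convergence is therefore a problem of geometric control in the sense of \cite{HL,DHHM}, here with $d$ degenerate hypersurfaces and $2^d$ velocities.

We solve this problem with a loss that is only polylogarithmic in $d$. Section~\ref{sec:results} defines the process and states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:misc} gives a lower bound on a toy model and the application to subsampling. Two lemmas are proved in the Appendix.

\subsection*{Notations}
We write $|\cdot|$ for the Euclidean norm, $(e_i)$ for the canonical basis of $\R^d$ and $a_+=\max(a,0)$. The operator and Hilbert--Schmidt norms of a matrix are $\|A\|_{\mathrm{op}}$ and $\|A\|_{\mathrm{HS}}$. We set $\|\nu-\nu'\|_{\mathrm{TV}}=\sup_{\mathsf A}|\nu(\mathsf A)-\nu'(\mathsf A)|$. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

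The uniform average over $y\in\mathsf Y=\{-1,1\}^d$ is $\E_y$. For a function $h(x,y)$, we denote by $F_ih$ the function obtained by changing the sign of $y_i$, and set
\[
D_ih=\tfrac12(h-F_ih),\qquad |Dh|^2=\sum_j(D_jh)^2,\qquad |D_{-i}h|^2=\sum_{j\ne i}(D_jh)^2 .
\]
Finally, $\Theta h(x,y)=h(x,-y)$.

\section{Geometric convergence of the Zig-Zag process}\label{sec:results}

\subsection{Presentation of the process}
Let $p=\nabla U$, and let $q:\R^d\to\R^d$ be continuous with $q_i\ge|p_i|$ for all $i$. The Zig-Zag process $(X_t,Y_t)_{t\ge0}$ on $\R^d\times\mathsf Y$ follows $\dot X_t=Y_t$, and the $i$-th coordinate of $Y_t$ changes sign, or \emph{flips}, at rate
\[
\lambda_i(x,y)=\tfrac12\bigl(q_i(x)+y_ip_i(x)\bigr).
\]
The \emph{canonical} choice is $q_i=|p_i|$, that is $\lambda_i=(y_i\partial_iU)_+$. It has no refreshment, and it is the case of main interest.

The speed is bounded and the rates are locally bounded, so the process does not explode. Its semi-group $(P_t)_{t\ge0}$ leaves invariant the product $\mu$ of $\pi$ with the uniform law on $\mathsf Y$ \cite{BFR}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mu)$, and $\|P_t\|_0$ for the operator norm of $P_t$ on functions of mean zero.

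\subsection{Main results}
We make two assumptions, with constants $0<m\le M$.

\begin{assumption}\label{A1}
The potential $U$ is $\mathrm C^2$ and $m\Id\preceq\nabla^2U\preceq M\Id$.
\end{assumption}

\begin{assumption}\label{A2}
The map $q$ is $M$-Lipschitz for the Euclidean norm, and $\pi(q_i)\le M/\sqrt m$ for all $i$.
\end{assumption}

For the canonical process, \textbf{A}\ref{A2} follows from \textbf{A}\ref{A1}, since $\pi(p_i^2)=\pi(\partial_i^2U)\le M$. Set
\[
\kappa=M/m,\qquad \tau=m^{-1/2}\kappa^2\log^3(2d).
\]

\begin{theorem}\label{thm:gap}
Assume \textbf{A}\ref{A1} and \textbf{A}\ref{A2}. For all $h\in L^2(\mu)$ and $t\ge0$,
\[
\|P_th-\mu(h)\|\le 2\,\e^{-ct/\tau}\,\|h-\mu(h)\| .
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofgap}.
\end{proof}

The law of the process started from a point need not have a density at any given time. The next result nevertheless gives geometric ergodicity with a Lyapunov weight, as in \cite{DGM,BRZ}, with explicit dependence on all parameters.

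\begin{theorem}\label{thm:tv}
Assume \textbf{A}\ref{A1} and \textbf{A}\ref{A2}. For all $(x,y)\in\R^d\times\mathsf Y$ and $t\ge0$,
\[
\|P_t((x,y),\cdot)-\mu\|_{\mathrm{TV}}\le(2d\kappa)^d\,\e^{U(x)-\min U}\,\e^{-ct/\tau}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:prooftv}.
\end{proof}

Integrating the covariance bound given by Theorem~\ref{thm:gap} yields the following.

\begin{corollary}\label{cor:var}
Assume \textbf{A}\ref{A1} and \textbf{A}\ref{A2}. For the stationary process and all $f\in L^2(\pi)$,
\[
\Var\Bigl(\frac1t\int_0^tf(X_s)\dd s\Bigr)\le\frac{C\tau}{t}\Var_\pi(f).
\]
\end{corollary}

In this sense a time $C\tau$ provides one effective sample. At equilibrium the canonical process makes on average at most $d\sqrt M/2$ flips per unit time. One effective sample thus takes $O(d\,\kappa^{5/2}\log^3(2d))$ flips.

Let us compare with earlier work. With optimally tuned refreshment, the relaxation time obtained in \cite{LW} is of order $m^{-1/2}\kappa^{1/2}$. Theorem~\ref{thm:gap} recovers the same dependence on the dimension, up to logarithms, with no refreshment. It needs no product, sparsity or weak dependence structure, and no third derivative of $U$. We do not claim that the logarithms or the exponent of $\kappa$ are optimal. Proposition~\ref{prop:toy} shows that this exponent cannot be below $1/2$.

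\section{Proofs of the main results}\label{sec:proofs}

We add an artificial refreshment rate $\gamma$ and then remove it. Let $\delta(\gamma)=1-\|P_T\|_0$ for a suitable time $T$. The derivative $\delta'(\gamma)$ is governed by $\mu(|Dh|^2)$ for the functions $h$ that decay most slowly. This quantity counts, on average, the velocities on which $h$ depends. The energy identity only gives $\delta'\lesssim\gamma^{-1}\delta$. We show that $\gamma^{-1}$ can be replaced by a multiple of $\gamma^{-1/2}$, which is integrable at $0$.

The idea is as follows. If $h$ depends on $y_i$ and is not dissipated, then it oscillates rapidly in $x_i$, and this oscillation travels at unit speed. After a time of order $B\asymp\sqrt{\log (2d)}$ it has left the interval $[-2B,2B]$ (Section~\ref{sec:twopoint}). If $n$ coordinates behave in this way, the position is at squared distance at least $nB^2$ from a typical set. But a drift condition shows that $n$ velocities can only sustain a squared distance of order $n$ (Section~\ref{sec:drift}).

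\subsection{Generator of the process}\label{sec:gen}
By rescaling space and time by $\sqrt m$ and translating, we assume that $m=1$, $M=\kappa$ and $\pi$ is centered. Set
\[
B=\bigl(C_0\log(2d)\bigr)^{1/2},\qquad \gamma_0=\kappa^{-2}B^{-6}.
\]
The universal constant $C_0$ is fixed at the end of Section~\ref{sec:proofgap}. Until then $c$ and $C$ do not depend on it, so we may assume that $B$ is as large as we need compared with them.

For $\gamma\in[0,\gamma_0]$, let $P^\gamma_t$ be the semi-group obtained by replacing $q_i$ with $q_i+2\gamma$. Up to and including Lemma~\ref{lem:period}, we fix $\gamma\in(0,\gamma_0]$, and $q$, $\lambda$, $P_t$ refer to this modified process. Then $\gamma\le\lambda_i\le q_i$ and $\pi(q_i)\le2\kappa$. The maps $q$ and $\lambda(\cdot,y)$ from $\R^d$ to $\R^d$ are $\kappa$-Lipschitz.

Let $\cC$ be the space of Lipschitz functions on $\R^d\times\mathsf Y$ that are constant outside a compact set. For $h\in\cC$, write $h_t=P_th$. It solves the hyperbolic system
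\[
\partial_th_t=\cA h_t,\qquad \cA=y\cdot\nabla-2\sum_i\lambda_iD_i .
\]
The coefficients are Lipschitz and the speed of propagation is finite. Hence $h_t\in\cC$, the function $(t,x)\mapsto h_t(x,y)$ is locally Lipschitz, and the equation holds almost everywhere. Integration by parts gives
\[
\cA^*=\Theta\cA\Theta=-y\cdot\nabla+\tfrac12\sum_i(q_i-y_ip_i)(F_i-1),\qquad P_t^*=\Theta P_t\Theta .
\]
In particular $\Theta P_t$ is self-adjoint, see also \cite{AL}. We have $2h\cA h=\cA(h^2)-4\sum_i\lambda_i(D_ih)^2$. So, for a locally Lipschitz weight $\phi(t,x,y)$ that grows polynomially together with its derivatives,
\begin{equation}\label{eq:weighted}
\ddt\mu(\phi h_t^2)=\mu\bigl(h_t^2(\partial_t+\cA^*)\phi\bigr)-4\sum_i\mu\bigl(\phi\lambda_i(D_ih_t)^2\bigr).
\end{equation}
Define
\[
\cD(h)=\sum_i\mu\bigl(q_i(D_ih)^2\bigr),\qquad \cN(h)=\mu(|Dh|^2),\qquad \cN_+(h)=\cN(h)+\|h\|^2 .
\]
When the argument of a functional is omitted, it is $h_t$. Taking $\phi=1$ gives $\ddt\|h_t\|^2=-2\cD\le-4\gamma\cN$.

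We use two logarithmic Sobolev inequalities. The first is $\Ent_\pi(f^2)\le2\pi(|\nabla f|^2)$. It implies $\pi(\e^{s(f-\pi(f))})\le\e^{s^2/2}$ for $1$-Lipschitz $f$ and $s\in\R$ \cite{BGL}. The second is $\Ent_y(f^2)\le2\E_y|Df|^2$ on $\mathsf Y$ \cite{Gross}. By the entropy inequality, for any function $Z$ on $\mathsf Y$,
\begin{equation}\label{eq:ent}
\E_y[Zf^2]\le2\E_y|Df|^2+\E_y[f^2]\log\E_y\e^{Z}.
\end{equation}
Since $\E_y\exp((b\cdot y)^2/4)\le\sqrt2$ for unit vectors $b$, it follows that
\begin{equation}\label{eq:lin}
\E_y[(b\cdot y)^2f^2]\le C|b|^2\,\E_y[f^2+|Df|^2],\qquad b\in\R^d .
\end{equation}

Our starting point is a bound for the refreshed process, of the same type as those in \cite{ADNR,LW}. A short proof for our rates is given in the Appendix.

\begin{lemma}\label{lem:refreshed}
We have $\|P_1\|_0\le1-c\gamma$.
\end{lemma}

\subsection{A Foster--Lyapunov drift condition}\label{sec:drift}
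Let $\varrho(x)$ be the Euclidean distance from $x$ to the set
\[
\mathsf K=\{x:\ |x_i|\le B\text{ and }q_i(x)\le\kappa B\text{ for all }i\}.
\]
By concentration, $\pi(\mathsf K^c)\le3d\,\e^{-(B-2)^2/2}$. Comparing $x$ with a nearest point of $\mathsf K$ gives
\begin{equation}\label{eq:rho}
\sum_i(|x_i|-B)_+^2\le\varrho^2,\qquad \sum_i(q_i-\kappa B)_+^2\le\kappa^2\varrho^2 .
\end{equation}

We need a Lyapunov function whose drift has no additive constant of order $d$. The following one is constructed in the Appendix.

\begin{lemma}\label{lem:Phi}
There are a smooth function $\Phi:\R^d\to\R_+$, with derivatives of polynomial growth, and a measurable function $Z\ge0$ on $\R^d\times\mathsf Y$ such that, for all $(x,y)$,
\[
|\nabla\Phi|^2\le2\Phi,\qquad y\cdot\nabla^2\Phi\,y-p\cdot\nabla\Phi\le Z-\tfrac18(\Phi+\varrho^2),\qquad \E_y\e^{cZ}\le C .
\]
\end{lemma}

Set $u=\nabla\Phi$, $V=\Phi+\varrho^2$ and $v(h)=\mu(Vh^2)$. The field $u$ plays a role close to that of the optimal transport displacement in the entropy method of \cite{LL2}.

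\begin{lemma}\label{lem:drift}
Let $h\in\cC$ and $T\ge2$. There is a Lipschitz function $\cV$ on $[0,T]$, equal to $v(h_t)$ at $t=0$ and $t=T$, such that
\begin{gather}
\tfrac12v-C\cN_+\le\cV\le2v+C\cN_+,\label{eq:Vcomp}\\
\cV'\le b(t)\,v+C\cN_++2\kappa^2B^2\cD,\label{eq:Vdrift}
\end{gather}
where $b=-1/16$ on $[1,T-1]$ and $b=1$ elsewhere.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Let $G(s)=1-\int_0^s\chi$, so that $\frac12\le G\le\frac32$. With $\theta(t)=\min(1,t,T-t)$, define
\[
W=V+\kappa^2B^2,\qquad \zeta=\frac{\theta\,y\cdot u}{W},\qquad \beta=\chi(\zeta),\qquad \phi=W\,G(\zeta),
\]
and $\cV(t)=\mu(\phi h_t^2)-\kappa^2B^2\|h_t\|^2$. We write $h$ for $h_t$. Since $|u|^2+|\nabla V|^2\le CV$, the Cauchy--Schwarz inequality and \eqref{eq:lin} give
\begin{equation}\label{eq:cross}
\mu\bigl((|y\cdot u|+|y\cdot\nabla V|)h^2\bigr)\le C\sqrt{v\,\cN_+}.
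\end{equation}
As $|\phi-W|\le\theta|y\cdot u|$, this proves \eqref{eq:Vcomp} and the claim on the endpoints.

Next, $\partial_t\phi=-\beta\theta'\,y\cdot u$ and
\begin{align*}
-y\cdot\nabla\phi&=\beta\theta\,y\cdot\nabla^2\Phi\,y-(G(\zeta)+\beta\zeta)\,y\cdot\nabla V,\\
F_i\phi-\phi&\le2\beta\theta\,y_iu_i+Cu_i^2/W .
\end{align*}
Therefore
\begin{multline*}
(\partial_t+\cA^*)\phi\le\beta\theta\,(y\cdot\nabla^2\Phi\,y-p\cdot u)+\beta\theta\sum_iq_iy_iu_i\\
+C\bigl(|y\cdot u|+|y\cdot\nabla V|\bigr)+\frac CW\sum_iq_iu_i^2 .
\end{multline*}
Where $\beta<1$ we have $V\le W\le4|y\cdot u|$. By Lemma~\ref{lem:Phi}, the first term is thus at most $Z-\theta V/8+|y\cdot u|$. Moreover $\mu(Zh^2)\le C\cN_+$ by \eqref{eq:ent}.

For the second term, write $\bar f=(f+F_if)/2$. Then $D_i(\beta h^2)=\overline{h^2}D_i\beta+2\bar\beta\,\bar h\,D_ih$ and $|D_i\beta|\le C|u_i|/W$. Hence
\[
\bigl|\mu(\beta q_iy_iu_ih^2)\bigr|=\bigl|\mu\bigl(q_iy_iu_iD_i(\beta h^2)\bigr)\bigr|\le C\mu\Bigl(\frac{q_iu_i^2}{W}h^2\Bigr)+\mu\bigl(Wq_i(D_ih)^2\bigr).
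\]
The last term is cancelled by the negative term of \eqref{eq:weighted}, because $\phi\ge W/2$ and $\bar\lambda_i=q_i/2$.

Finally, $q_i\le\kappa B+\kappa\varrho\le2W/B$ by \eqref{eq:rho}, so $W^{-1}\sum_iq_iu_i^2\le4V/B$. Collecting these bounds and using \eqref{eq:cross},
\[
\cV'\le\Bigl(-\frac\theta8+\frac CB\Bigr)v+C\sqrt{v\,\cN_+}+C\cN_++2\kappa^2B^2\cD .
\]
Young's inequality gives \eqref{eq:Vdrift}.
\end{proof}

\subsection{Two-point estimates}\label{sec:twopoint}
We now compare the values of $h$ at two nearby points that differ in one coordinate. Set
\[
\ell=\frac{\sqrt\gamma}{\kappa B^2},\qquad \Lambda=\kappa^2B^3,\qquad\text{so that}\quad \kappa\ell\le B^{-2},\quad \ell\Lambda\le B^{-2}.
\]
For $1\le i\le d$ and $s\in[0,\ell]$, write $f^s(x,y)=f(x+se_i,y)$, leaving $i$ implicit. Let $\mu_{i,s}$ be the product of $\e^{-\max(U,U^s)}\dd x$ with the uniform law on $\mathsf Y$. By convexity, $U^\sigma\le\max(U,U^s)$ for $\sigma\in[0,s]$. So, for $f\ge0$,
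\begin{equation}\label{eq:dom}
\mu_{i,s}(f^\sigma)\le\mu_{i,s-\sigma}(f)\le\mu(f),\qquad \mu_{i,s}(f)\le\mu_{i,\sigma}(f).
\end{equation}
For a function $f$ of $(i,s,x,y)$, let
\[
\av{f}=\sum_i\frac1\ell\int_0^\ell\mu_{i,s}(f)\dd s .
\]

Let $f_\pm$ denote $f$ with $y_i$ set to $\pm1$. We use two differences,
\[
g=g_{i,s}=h^s-h,\qquad \hat g=h_-^s-h_+ .
\]
In the first, the two points move together. In the second, they move towards each other, as in the one-dimensional coupling of \cite{FGM}. With $\eta=|D_ih|+|D_ih^s|$, we have
\begin{equation}\label{eq:gg}
|g|\le|\hat g|+2\eta,\qquad |\hat g|\le|g_-|+2|D_ih| .
\end{equation}
The corresponding weights are
\[
w=2+y_i\max\bigl(-1,\min(1,x_i/(2B))\bigr),\qquad \psi=\min(B^4q_i^3,\,q_i,\,\Lambda).
\]
Writing $\psi'$ for the derivative of $\psi$ with respect to $q_i$, we have
\begin{equation}\label{eq:psi}
q_i\le B^{-2}+\psi+q_i\1_{q_i>\Lambda},\qquad \psi'^2/\psi\le9\min(B^2,B^4q_i).
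\end{equation}

\begin{lemma}\label{lem:twopoint}
For a suitable universal constant $C_1$, the functional
\[
\cH(h)=\av{wg^2}+C_1\av{(\ell-s)\psi\hat g^2}
\]
satisfies $\cH(\Theta h)\le C\cH(h)$ and, for all $h\in\cC$,
\[
\ddt\cH\le-\frac cB(\cH+\cN)+CB^{-3}v+C\ell^{-1}\cD .
\]
\end{lemma}

\begin{proof}
The first claim follows from $1\le w\le3$, $\ell\psi\le1$ and the identity $h_+^s-h_-=g_++g_--\hat g$. For the second, write $h$ for $h_t$ and set
\begin{gather*}
\cF=\av{g^2},\qquad \hat\cF=\av{\psi\hat g^2},\qquad \cG=\av{|D_{-i}g|^2},\\
\cR=B^{-2}(\cF+\cN+\gamma\cG)+B^{-3}v+\ell^{-1}\cD .
\end{gather*}
The quantity $\cR$ collects the error terms. Let $\tilde q=q_i+B^{-2}$, which bounds $\lambda_i$, $\lambda_i^s$, $|p_i|$ and $|p_i^s|$. By \eqref{eq:dom} and \eqref{eq:rho},
\begin{equation}\label{eq:errors}
\begin{aligned}
\av{\tilde q\,\eta^2}&\le C(\cD+B^{-2}\cN)\le C\cR,\\
\av{q_i\1_{q_i>\Lambda}(g^2+\hat g^2)}&\le C\sum_i\mu(q_i\1_{q_i>\Lambda/2}h^2)\le C\kappa^2\Lambda^{-1}v\le C\cR,\\
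\av{\1_{|x_i|\ge2B}\,g^2}&\le4\sum_i\mu(\1_{|x_i|\ge3B/2}h^2)\le16B^{-2}v .
\end{aligned}
\end{equation}

\emph{Step 1: an uncertainty principle.} We claim that
\begin{equation}\label{eq:uncertainty}
\cN\le C\cF+C\ell^{-1}\cD .
\end{equation}
Since $q_i\ge|p_i|$, the regions $\{|p_i|>\ell/4\}$ contribute at most $4\ell^{-1}\cD$ to $\cN$. Suppose that $|p_i(x)|\le\ell/4$ and $s\in[\ell/2,\ell]$. Then $q_i^s\ge p_i^s\ge\ell/4$, because $\partial_ip_i\ge1$. Also $|U^s-U|\le1$, and
\[
(D_ih)^2\le2(D_ig)^2+8\ell^{-1}q_i^s(D_ih^s)^2 .
\]
We integrate over these $x$, average over $s\in[\ell/2,\ell]$ and sum over $i$. This gives \eqref{eq:uncertainty}.

\emph{Step 2: the equations for $g$ and $\hat g$.} Let $(\tilde\lambda,h^\circ)=(\lambda^s,h)$ where $U^s>U$, and $(\tilde\lambda,h^\circ)=(\lambda,h^s)$ elsewhere. Set
\[
\tilde\cA=\sum_{j\ne i}(y_j\partial_j-2\tilde\lambda_jD_j),\qquad r=-2\sum_{j\ne i}(\lambda_j^s-\lambda_j)D_jh^\circ .
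\]
Subtracting the equations at the two points gives
\[
\partial_tg=y_i\partial_ig+\tilde\cA g+r+a,\qquad \partial_t\hat g=(\partial_i-2\partial_s)\hat g+\tilde\cA\hat g+\hat r+\hat a .
\]
Here $\hat r$ equals $r_+$ or $r_-$ at each point. The terms $a$ and $\hat a$ come from the flips of $y_i$ and satisfy $|a|,|\hat a|\le2\tilde q\eta$.

The operator $\tilde\cA$ is a Zig-Zag generator in the coordinates $j\ne i$ for the potential $\max(U,U^s)$, with rates at least $\gamma$. So, as in \eqref{eq:weighted}, for a weight $k\ge0$ that does not depend on $(y_j)_{j\ne i}$,
\begin{equation}\label{eq:tilde}
2\mu_{i,s}(kf\tilde\cA f)\le-\mu_{i,s}\Bigl(f^2\sum_{j\ne i}y_j\partial_jk\Bigr)-4\gamma\,\mu_{i,s}(k|D_{-i}f|^2).
\end{equation}

We now bound $r$ without any factor $d$. Let $b_i=\sum_{j\ne i}(\partial_i\lambda_j)D_jh$. The matrix $(\partial_i\lambda_j)$ has operator norm at most $\kappa$. Hence $\sum_ib_i^2\le4\kappa^2|Dh|^2$ and $\sum_j(\partial_i\lambda_j)^2\le\kappa^2$. Write $\lambda_j^s-\lambda_j=\int_0^s(\partial_i\lambda_j)^\sigma\dd\sigma$ and $h^\circ=h^\sigma+(h^\circ-h^\sigma)$. Almost everywhere,
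\[
r^2\le C\ell\int_0^s\Bigl[(b_i^\sigma)^2+\kappa^2|D_{-i}g_{i,\sigma}|^2+\kappa^2|D_{-i}(g_{i,s-\sigma})^\sigma|^2\Bigr]\dd\sigma .
\]
By \eqref{eq:dom} and the choice of $\ell$,
\begin{equation}\label{eq:source}
\av{r^2+\hat r^2}\le C\ell^2\kappa^2(\cN+\cG)=C\gamma B^{-4}(\cN+\cG)\le CB^{-2}\cR .
\end{equation}

\emph{Step 3: points moving together.} We have $y_i\partial_iw=(2B)^{-1}\1_{|x_i|<2B}$. Integrating by parts in $x_i$ and using \eqref{eq:tilde},
\[
\ddt\av{wg^2}\le-\frac1{2B}\av{\1_{|x_i|<2B}\,g^2}-4\gamma\cG+C\av{\tilde q(g^2+\eta^2)}+6\av{|gr|}.
\]
By \eqref{eq:psi}, \eqref{eq:gg} and \eqref{eq:errors}, $\av{\tilde qg^2}\le2\hat\cF+C\cR$. Also $2|gr|\le B^{-2}g^2+B^2r^2$. With \eqref{eq:errors} and \eqref{eq:source}, we obtain
\begin{equation}\label{eq:parallel}
\ddt\av{wg^2}\le-\frac1{2B}\cF-4\gamma\cG+C\hat\cF+C\cR .
\end{equation}

\emph{Step 4: points moving towards each other.} Let $k=(\ell-s)\psi$ and $\Xi=\partial_iq_i+\sum_{j\ne i}y_j\partial_jq_i$. We integrate by parts in $(x_i,s)$ and use \eqref{eq:tilde}. At $s=0$ we have $\hat g^2=4(D_ih)^2$, so the boundary term is $8\sum_i\mu(\psi(D_ih)^2)\le8\cD$. This gives
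\begin{multline}\label{eq:anti}
\ddt\av{k\hat g^2}\le-2\hat\cF+8\cD-4\gamma\av{k|D_{-i}\hat g|^2}+C\ell\av{\psi\tilde q(\hat g^2+\eta^2)}\\
+2\ell\av{\psi|\hat g\hat r|}+\av{(\ell-s)|\psi'\,\Xi|\hat g^2}.
\end{multline}
We bound the last three terms. Since $\ell\psi\tilde q\le2B^{-2}\psi+2q_i\1_{q_i>\Lambda}$ and $\ell\psi\le1$, the first is at most $CB^{-2}\hat\cF+C\cR$. The second is at most $\frac14\hat\cF+4\ell^2\Lambda\av{\hat r^2}\le\frac14\hat\cF+C\cR$.

For the third, \eqref{eq:lin} applied in the variables $(y_j)_{j\ne i}$ gives
\[
\E_y[\Xi^2f^2]\le C\kappa^2\,\E_y[f^2+|D_{-i}f|^2].
\]
We bound one factor $|\hat g|$ by $|g_-|+2|D_ih|$. By \eqref{eq:psi}, the part containing $g_-$ is at most
\[
\tfrac14\hat\cF+9\ell^2B^2\av{\Xi^2g_-^2}\le\tfrac14\hat\cF+C\gamma B^{-2}(\cF+\cG).
\]
For any $\varepsilon>0$, the part containing $D_ih$ is at most
\[
\varepsilon\av{k\,\Xi^2\hat g^2}+9\varepsilon^{-1}\ell B^4\cD .
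\]
Take $\varepsilon=c\gamma/\kappa^2$ with $c$ small. Since $\kappa^2\ell B^4/\gamma=\ell^{-1}$, this is at most
\[
\gamma\av{k|D_{-i}\hat g|^2}+\gamma\ell\hat\cF+C\ell^{-1}\cD .
\]
Inserting these bounds in \eqref{eq:anti} gives $\ddt\av{k\hat g^2}\le-\hat\cF+C\cR$.

\emph{Conclusion.} For $C_1$ large enough, the last inequality and \eqref{eq:parallel} give
\[
\ddt\cH\le-\frac1{2B}\cF-\hat\cF-4\gamma\cG+C\cR .
\]
We have $\cH\le3\cF+C_1\hat\cF$, and $\cN$ is bounded by \eqref{eq:uncertainty}. For $B$ large, the terms of $\cR$ with a factor $B^{-2}$ are absorbed, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:proofgap}
We first combine the two estimates into an inequality of Doeblin--Fortet type.

\begin{lemma}\label{lem:period}
There are universal constants $C_2,C_3\ge 1$ such that, with $\cK=\cH+C_2B^{-3}v$ and $T=C_3B$, every $h\in\cC$ satisfies
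\[
\cK(\Theta P_Th)+\frac cB\int_0^T\cN(h_t)\dd t\le\frac18\cK(h)+\frac C\ell\bigl(\|h\|^2-\|P_Th\|^2\bigr)+\frac C{B^2}\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $K(t)=\cH(h_t)+C_2B^{-3}\cV(t)$. It equals $\cK(h_t)$ at $t=0$ and $t=T$. Choose $C_2$ so that $C_2/32$ exceeds the constant in front of $B^{-3}v$ in Lemma~\ref{lem:twopoint}. Add that lemma to $C_2B^{-3}$ times \eqref{eq:Vdrift}, and use \eqref{eq:Vcomp} to replace $v$ by $\cV$. The terms $CB^{-3}\cN$ are absorbed, and $\kappa^2\le\ell^{-1}$. We get
\[
K'+\frac cB\cN\le\alpha(t)K+C\ell^{-1}\cD+CB^{-3}\|h\|^2,
\]
where $\alpha=-c/B$ on $[1,T-1]$ and $\alpha=C$ elsewhere.

Recall that $\cK(\Theta f)\le C\cK(f)$, and choose $C_3$ so large that $C\exp(\int_0^T\alpha)\le1/8$ for this constant $C$. The factors $\exp(\int_t^T\alpha)$ then lie between two universal constants. Gr\"onwall's lemma concludes the proof, since $2\int_0^T\cD=\|h\|^2-\|P_Th\|^2$.
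\end{proof}

We now let $\gamma$ vary. Set $Q_\gamma=\Theta P_T^\gamma$ and $\delta(\gamma)=\min(\frac12,1-\|P_T^\gamma\|_0)$. Increasing $\gamma$ by $\varepsilon$ adds $-2\varepsilon\sum_iD_i$ to the generator. This perturbation has norm $2\varepsilon d$, so $\delta$ is Lipschitz on $[0,\gamma_0]$. We claim that, almost everywhere,
\begin{equation}\label{eq:ode}
\delta'(\gamma)\le C(\gamma\gamma_0)^{-1/2}\delta(\gamma)+C/B .
\end{equation}

It is enough to consider $\gamma\in(0,\gamma_0)$ with $\delta(\gamma)<\frac12$. Let $\delta_1\in(\delta(\gamma),\frac12)$. By density, there is $f_0\in\cC$ with mean zero such that $\|f_0\|=1$ and $\|Q_\gamma f_0\|\ge1-\delta_1$. Define $f_{n+1}=Q_\gamma f_n/\|Q_\gamma f_n\|$. Since $Q_\gamma$ is self-adjoint,
\[
\|Q_\gamma f_n\|=\langle Q_\gamma f_{n+1},f_n\rangle\le\|Q_\gamma f_{n+1}\|,
\]
so all these norms are at least $1-\delta_1\ge\frac12$. Put $E=\ell^{-1}\delta_1+B^{-2}$. Lemma~\ref{lem:period} gives $\cK(f_{n+1})\le\frac12\cK(f_n)+CE$. Hence $\cK(f_n)\le CE$ for large $n$. Applying the lemma once more,
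\[
\int_0^T\cN(P^\gamma_tf_n)\dd t\le CBE\qquad\text{for all large }n .
\]
By Duhamel's formula and $(P^\gamma_t)^*\Theta=\Theta P^\gamma_t$,
\begin{align*}
\langle f_{n+1},Q_{\gamma+\varepsilon}f_n\rangle
&\ge\|Q_\gamma f_n\|-2\varepsilon\int_0^T\sum_i\langle D_i\Theta P^\gamma_{T-t}f_{n+1},D_iP^\gamma_tf_n\rangle\dd t-(2\varepsilon dT)^2\\
&\ge1-\delta_1-C\varepsilon BE-(2\varepsilon dT)^2 .
\end{align*}
Therefore $\delta(\gamma+\varepsilon)\le\delta_1+C\varepsilon BE+(2\varepsilon dT)^2$. Let $\delta_1\downarrow\delta(\gamma)$ and then $\varepsilon\downarrow0$. Since $B/\ell=(\gamma\gamma_0)^{-1/2}$, this proves \eqref{eq:ode}.

Now $\int_0^{\gamma_0}(\gamma\gamma_0)^{-1/2}\dd\gamma=2$. Gr\"onwall's lemma gives
\[
\delta(\gamma_0)\le C\bigl(\delta(0)+\gamma_0/B\bigr).
\]
On the other hand, iterating Lemma~\ref{lem:refreshed} gives $\delta(\gamma_0)\ge cB\gamma_0$. We fix $C_0$ large enough and conclude that $\delta(0)\ge cB\gamma_0$. Thus
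\[
\|P^0_t\|_0\le(1-\delta(0))^{\lfloor t/T\rfloor}\le2\e^{-c\gamma_0t}.
\]
Since $\gamma_0^{-1}=C_0^3\tau$, Theorem~\ref{thm:gap} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:tv}}\label{sec:prooftv}
We keep $m=1$ and take $\gamma=0$. Let $x_*$ be the minimizer of $U$ and $E=U(x)-U(x_*)$, so that $|x-x_*|\le\sqrt{2E}$. For $\varepsilon\in(0,1)$, set
\[
n=E+d\log(2d\kappa)+\log(1/\varepsilon).
\]
It suffices to show that the total variation distance is at most $\varepsilon$ at time $C\tau n$.

Let $t=L\sqrt n$, where $L\ge4$ is a universal constant to be chosen. We have $\pi(|\cdot-x_*|^2)\le d$. By \textbf{A}\ref{A2}, all rates at points reachable before time $t$ are therefore at most $\bar\lambda=CL\kappa\sqrt{dn}$, and we may assume $\bar\lambda\ge1$.

Fix $S\subset\{1,\dots,d\}$, and consider the event that the coordinates that flip before time $t$ are exactly those in $S$. On this event, the final position $x'$ satisfies $x_i'=x_i+ty_i$ for $i\notin S$. We claim that $(x'_i)_{i\in S}$ and the final velocity $y'$ have a joint density at most
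\begin{equation}\label{eq:density}
\bar\lambda^d\,\e^{U(x)-U(x')}\le\bar\lambda^d\,\e^{E-|x'-x_*|^2/2}
\end{equation}
with respect to the product of Lebesgue and counting measures.

The density of a trajectory with respect to its flip times is the product of the rates at the flips, multiplied by $\exp(-\int_0^t\sum_i\lambda_i)$. We have $\sum_i(\lambda_i-\Theta\lambda_i)=y\cdot\nabla U$. So this density equals $\e^{U(x)-U(x')}$ times that of the reversed trajectory started from $(x',-y')$. For each $i\in S$, change variables from the first flip time of $i$ to $x_i'$; the Jacobian is $2$.

Along the reversed trajectory, the last flip of $i$ occurs at the first time $s$ at which that coordinate meets $x_i+(t-s)y_i$. Consider the process started from $(x',-y')$ in which each $i\in S$ is forced to flip at this time and never flips again, and in which the other coordinates never flip. Bound the $|S|$ rates of these last flips by $\bar\lambda$, and drop the exponential factors of the suppressed clocks. What remains is the density of the unforced flip times of this process, whose integral is at most $1$. This proves \eqref{eq:density}.

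Let $A=(C\bar\lambda)^d\e^E$ with $C$ large. Since $d\log n\le n+d\log d$, we have $\log A\le Cn\log L$. If $S\ne\{1,\dots,d\}$, then $|x_i'-x_{*,i}|\ge(L-2)\sqrt n$ for $i\notin S$. By \eqref{eq:density}, these events have total probability at most $A\e^{-(L-2)^2n/2}$, which is at most $\varepsilon/2$ for $L$ large. On the remaining event, the law of $(X_t,Y_t)$ is at most $A\mu$, because $\e^{U(x_*)}\le(2\pi)^{d/2}$. Its density has $L^2(\mu)$ norm at most $\sqrt A$. By Theorem~\ref{thm:gap},
\[
\|P_{t+t'}((x,y),\cdot)-\mu\|_{\mathrm{TV}}\le\varepsilon/2+2\sqrt A\,\e^{-ct'/\tau}.
\]
Taking $t'=C\tau n$ concludes the proof.\qed

\section{Miscellaneous}\label{sec:misc}

\subsection{A lower bound for a toy model}
A power of $\kappa$ is unavoidable in Theorem~\ref{thm:gap}. The reason is the diffusive behaviour on anisotropic targets, described through scaling limits in \cite{BKR2}. Here is a non-asymptotic form.

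\begin{proposition}\label{prop:toy}
Let $\kappa\ge2$ and $U(x)=\frac\kappa4(x_1+x_2)^2+\frac14(x_1-x_2)^2$ up to a constant, so that $m=1$ and $M=\kappa$. For the canonical process, $\|P_t\|_0\ge\frac12$ whenever $t\le c\sqrt\kappa/\log\kappa$.
\end{proposition}

\begin{proof}
Under $\pi$, the variable $p_1$ is centered Gaussian with variance $(\kappa+1)/2$. Let $g=y_1\1_{|p_1|\ge1/\kappa}$. Then $\langle g,f\rangle^2\le\sigma\cD(f)$ for all $f$, where
\[
\sigma=\pi\bigl(|p_1|^{-1}\1_{|p_1|\ge1/\kappa}\bigr)\le C\kappa^{-1/2}\log\kappa .
\]
Set $f_s=\int_0^sP_rg\dd r$ and $I=\int_0^t\langle g,f_s\rangle\dd s$. From $\partial_sf_s=\cA f_s+g$ we get $\int_0^t\cD(f_s)\dd s\le I$. Hence $I^2\le t\sigma I$. For the stationary process, $\int_0^tg(X_s,Y_s)\dd s$ has second moment $2I\le2t\sigma$. Also $\|y_1-g\|^2\le C\kappa^{-3/2}$. Therefore
\[
\E(X_{t,1}-X_{0,1})^2\le4t\sigma+Ct^2\kappa^{-3/2}\le\tfrac12\le\|x_1\|^2
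\]
in the stated range of $t$. This means that $\langle x_1,P_tx_1\rangle\ge\frac12\|x_1\|^2$.
\end{proof}

\subsection{Subsampling and large data sets}
Suppose that $U=\frac1N\sum_{k=1}^NU^k$ is $\mathrm C^2$ and $m$-strongly convex, with known minimizer $x_*$, and that each $\nabla U^k$ is $M_0$-Lipschitz. Here $U^k$ involves only the $k$-th of $N$ observations. The Zig-Zag sampler with control variates \cite{BFR} has rates
\[
\lambda_i(x,y)=\frac1N\sum_{k=1}^N\bigl(y_iE_i^k(x)\bigr)_+,\qquad E^k(x)=\nabla U^k(x)-\nabla U^k(x_*).
\]
To simulate it, propose a flip of each coordinate $i$ at rate $M_0|x-x_*|$, draw $k$ uniformly, and accept with probability $(y_iE_i^k(x))_+/(M_0|x-x_*|)$. Each proposal uses one observation.

A scaling argument in \cite{BFR} predicts that the cost of an effective sample does not grow with $N$. All rates vanish at $x_*$, so bounds that require refreshment do not apply. Corollary~\ref{cor:var} does.

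\begin{corollary}
At equilibrium, one effective sample takes on average at most
\[
C\,(M_0/m)^3\,d^{5/2}\log^3(2d)
\]
proposals, whatever the value of $N$.
\end{corollary}

\begin{proof}
Here $q_i=\frac1N\sum_k|E_i^k|$. So $q$ is $M_0$-Lipschitz and $\pi(q_i)\le M_0\,\pi(|\cdot-x_*|)\le M_0\sqrt{d/m}$. Hence \textbf{A}\ref{A1} and \textbf{A}\ref{A2} hold with $M=M_0\sqrt d$. The mean number of proposals per unit time is at most $dM_0\sqrt{d/m}$, and it remains to multiply by $C\tau$.
\end{proof}

When $m$ and $M_0$ are both proportional to $N$, which is the usual scaling for a posterior distribution, the bound is uniform in $N$.

\appendix
\section{Postponed proofs}

\subsection*{Proof of Lemma~\ref{lem:refreshed}}
We average in time, as in \cite{LW,EGHLM,EL}, and use a test function linear in $y$, as in \cite{DMS}. Let $h\in\cC$ have mean zero, and set $I=\gamma^{-1}(\|h\|^2-\|h_1\|^2)$. Write $\Pi=\E_y$ and $\Pi^\perp=1-\Pi$. Since $\|\Pi^\perp f\|^2\le\cN(f)$, we have
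\[
\int_0^1\|\Pi^\perp h_t\|^2\dd t\le I,\qquad \int_0^1\cD(h_t)\dd t\le\gamma I .
\]
For $s,t\in[0,1]$ and $r=(s+t)/2$, the identity $P_t^*=\Theta P_t\Theta$ gives
\[
\langle h_s,\Theta h_t\rangle=\langle h_r,\Theta h_r\rangle\ge\|h_r\|^2-2\|\Pi^\perp h_r\|^2 .
\]
Hence $\|\Pi h_s-\Pi h_t\|^2\le\|h_s-\Theta h_t\|^2\le2\gamma I+4\|\Pi^\perp h_r\|^2$. It follows that $\int_0^1\!\int_0^1\|h_s-h_t\|^2\dd s\dd t\le CI$.

Let $g=\int_0^16t(1-t)h_t\dd t$ and $f=\Pi g$. Then $\cA g=\int_0^1(12t-6)h_t\dd t$, and the weight $12t-6$ has mean zero. Therefore
\[
\|\cA g\|^2+\|\Pi^\perp g\|^2\le CI,\qquad \cD(g)\le C\gamma I,\qquad \|h_1\|\le\int_0^1\|h_t\|\dd t\le\|f\|+C\sqrt I .
\]

Take $\varphi\in\mathrm C_c^\infty(\R^d)$, and set $\xi=\nabla\varphi$ and $\mathcal L\varphi=p\cdot\nabla\varphi-\Delta\varphi$. Bochner's formula and \textbf{A}\ref{A1} give $\pi(|\xi|^2+\|\nabla\xi\|_{\mathrm{HS}}^2)\le\|\mathcal L\varphi\|^2$. A direct computation shows that
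\[
\cA^*(y\cdot\xi)=\mathcal L\varphi-\sum_{i\ne j}y_iy_j\partial_j\xi_i-\sum_iq_iy_i\xi_i .
\]
The middle term has zero average in $y$ and norm at most $\sqrt2\|\mathcal L\varphi\|$. Since $\pi(\e^{q_i/\kappa})\le C$, the analogue of \eqref{eq:ent} for $\pi$ gives $\sum_i\pi(q_i\xi_i^2)\le C\kappa\|\mathcal L\varphi\|^2$. We take the scalar product with $g$ and use $\langle g,q_iy_i\xi_i\rangle=\langle D_ig,q_iy_i\xi_i\rangle$. This yields
\[
|\langle f,\mathcal L\varphi\rangle|\le C\bigl(\|\cA g\|+\|\Pi^\perp g\|+\sqrt{\kappa\cD(g)}\bigr)\|\mathcal L\varphi\|\le C\sqrt I\,\|\mathcal L\varphi\|,
\]
because $\kappa\gamma\le1$. The operator $\mathcal L$ is essentially self-adjoint on $\mathrm C_c^\infty$ and has a spectral gap \cite{BGL}. So the functions $\mathcal L\varphi$ are dense among the mean-zero functions of $L^2(\pi)$, and $\|f\|^2\le CI$. Thus $\gamma\|h_1\|^2\le C(\|h\|^2-\|h_1\|^2)$, which proves the lemma.\qed

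\subsection*{Proof of Lemma~\ref{lem:Phi}}
\emph{Step 1: a Lyapunov function for the Langevin diffusion.} Let $(S_t)$ be the semi-group generated by $\Delta-p\cdot\nabla$. The set $\mathsf K$ is nonempty and contained in $[-B,B]^d$. Hence $\varrho\le|x|+B\sqrt d$ and $|x|\le\varrho+B\sqrt d$. For $C_0$ large,
\[
\pi(\varrho^2)\le\pi(\mathsf K^c)^{1/2}\pi(\varrho^4)^{1/2}\le(64dB^2)^{-1}.
\]
Synchronous coupling with a stationary copy of the diffusion gives
\[
S_t(\varrho^2)\le2\pi(\varrho^2)+2\e^{-2t}(|x|^2+d).
\]
With $t_0=\log(16dB^2)$, we get $\e^{t_0}S_{t_0}(\varrho^2)\le\frac12\varrho^2+1$.

The function $\Phi_1=\int_0^{t_0}\e^tS_t(\varrho^2)\dd t$ is nonnegative, has at most quadratic growth, and satisfies
\begin{equation}\label{eq:Phi1}
\Delta\Phi_1-p\cdot\nabla\Phi_1=\e^{t_0}S_{t_0}(\varrho^2)-\varrho^2-\Phi_1\le1-\Phi_1-\tfrac12\varrho^2 .
\end{equation}
The middle expression is locally Lipschitz, again by synchronous coupling. So $\Phi_1$ is $\mathrm C^2$ by elliptic regularity.

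\emph{Step 2: inf-convolution.} We use a standard tool for viscosity solutions \cite{CIL}. Let
\[
\Phi_0(x)=\min_z\bigl\{\Phi_1(z)+\tfrac12|x-z|^2\bigr\}.
\]
The function $\frac12|x|^2-\Phi_0$ is convex, hence twice differentiable almost everywhere by Alexandrov's theorem. Fix such a point $x$ and a minimizer $z$. Then $\xi=x-z$ equals both $\nabla\Phi_0(x)$ and $\nabla\Phi_1(z)$, and $|\xi|^2\le2\Phi_0(x)$.

Let $\alpha_k\le1$ be the eigenvalues of $\nabla^2\Phi_0(x)$, with orthonormal eigenvectors $n_k$. Let $A$ be the symmetric matrix with the same eigenvectors and with eigenvalues $a_k=\max(\alpha_k,-2)$. For $t\in\R$, expand
\[
\Phi_0(x+\varepsilon tn_k)\le\Phi_1(z+\varepsilon n_k)+\tfrac12|\xi+\varepsilon(t-1)n_k|^2
\]
to second order in $\varepsilon$. This gives $n_k\cdot\nabla^2\Phi_1(z)n_k\ge t^2\alpha_k-(t-1)^2$. For $t=1+a_k/2$, the right-hand side is at least $a_k+a_k^2/4$. Summing over $k$,
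\[
\Delta\Phi_1(z)\ge\tr A+\tfrac14\|A\|_{\mathrm{HS}}^2 .
\]

Set $Z_0=y\cdot Ay-\tr A-\frac14\|A\|_{\mathrm{HS}}^2$. The Hanson--Wright inequality, in the form proved in \cite{RV}, states that
\[
\E_y\e^{s(y\cdot Ay-\tr A)}\le\e^{Cs^2\|A\|_{\mathrm{HS}}^2}\qquad\text{for }0\le s\le c/\|A\|_{\mathrm{op}} .
\]
Since $\|A\|_{\mathrm{op}}\le2$, we get $\E_y\e^{cZ_0}\le1$ for a small universal $c$.

We have $\nabla^2\Phi_0(x)\preceq A$, and $(p(x)-p(z))\cdot\xi\ge|\xi|^2$ by strong convexity. With \eqref{eq:Phi1} and $\varrho(x)\le\varrho(z)+|\xi|$, we obtain
\begin{align*}
y\cdot\nabla^2\Phi_0(x)y-p(x)\cdot\xi
&\le Z_0+1-\Phi_1(z)-\tfrac12\varrho(z)^2-|\xi|^2\\
&\le Z_0+1-\Phi_0(x)-\tfrac14\varrho(x)^2 .
\end{align*}
The singular part of the distributional Hessian of $\Phi_0$ is negative semidefinite. So this inequality also holds in the sense of distributions.

\emph{Step 3: smoothing.} Let $\omega$ be a smooth probability density supported in the ball of radius $1/(2\kappa)$, and set $\Phi=\omega*\Phi_0$. Jensen's inequality gives $|\nabla\Phi|^2\le2\Phi$ and $\E_y\e^{c\,\omega*Z_0}\le1$. Since $p$ is $\kappa$-Lipschitz,
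\[
|p\cdot\nabla\Phi-\omega*(p\cdot\nabla\Phi_0)|\le\tfrac12\,\omega*|\nabla\Phi_0|\le\tfrac12\Phi+\tfrac14 .
\]
Also $\omega*\varrho^2\ge\frac12\varrho^2-1$. Convolving the inequality of Step~2 with $\omega$ proves the lemma, with $Z=(\omega*Z_0)_++2$.\qed

\end{document}
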